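\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\hf}{\tfrac12}
\newcommand{\ds}[1]{\langle #1\rangle}

\title[Vanishing coefficients of theta products]{A criterion for vanishing coefficients in products of two theta powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chern and Tang found several families of products of two theta powers whose coefficients vanish on an arithmetic progression. We give a necessary and sufficient condition for such vanishing. It applies to all positive exponents, all bases $q^r$ and $q^s$, and every modulus $M\mid\gcd(r,s)$ with $\gcd(r,s)\ge 3M$. The constant $3$ is best possible. We also extend their results on theta quotients to any number of factors, and prove the relation that they conjectured.
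\end{abstract}

\maketitle

\section{Introduction}

For a Laurent series $\sum c_nq^n$, the huffing operator is $\HH_M(\sum c_nq^n):=\sum c_{Mn}q^{Mn}$. Thus $\HH_M(q^{-w}F(q))=0$ says that the coefficients of $F$ vanish on the progression $Mn+w$. We study this relation for products of Ramanujan's theta series
\[
f(a,b):=\sum_{n\in\Z}a^{n(n+1)/2}b^{n(n-1)/2}=(-a;ab)_\infty(-b;ab)_\infty(ab;ab)_\infty,
\]
where $(a;q)_\infty:=\prod_{n\ge0}(1-aq^n)$.

The subject began with the theta quotients of Richmond and Szekeres \cite{RS} and Andrews and Bressoud \cite{AB}. Hirschhorn \cite{H} turned to products, and showed that the coefficients of $f(q,q^4)f(-q,-q^9)^3$ vanish on $5n+2$ and $5n+4$. After work of Mc Laughlin \cite{Mc}, Tang \cite{T} and others, Chern and Tang \cite[Theorems 1.1--1.4]{CT} obtained eleven families in which both exponents vary. Further results are due to Liu \cite{L} and to Ananya, Channabasavayya, Ranganatha and Veeresha \cite{ACRV}. Daniels, Huber, Mc Laughlin and Ye \cite{DHMY} treated products of two quintuple products by lattice involutions. These works give sufficient conditions for vanishing. Our aim is a condition that is also necessary.

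Let $r,s,\ell,m\ge1$ and $i,j$ be integers, let $\kappa,\lambda\in\{0,1\}$, and put
\begin{equation}\label{F}
F(q):=f\big((-1)^\kappa q^i,(-1)^\kappa q^{r-i}\big)^\ell f\big((-1)^\lambda q^j,(-1)^\lambda q^{s-j}\big)^m .
\end{equation}
Let $g:=\gcd(r,s)=\mu M$ with positive integers $\mu$ and $M$. Define
\begin{gather*}
\alpha:=\frac12-\frac ir,\qquad \beta:=\frac12-\frac js,\qquad \bo:=(\ell\alpha,m\beta),\qquad \sQ(x,y):=\frac{rx^2}{\ell}+\frac{sy^2}{m},\\
\Lambda_w:=\{(x,y)\in\Z^2: ix+jy\equiv w \pmod M\}.
\end{gather*}
Given $\bb=(b_1,b_2)\in\Z^2$, call $(x,y)$ \emph{$\bb$-balanced} if it lies in $\hf\bb+\Z^2$ and at least one of the following holds:
\begin{itemize}
\item[(a)] $\ell$ divides $b_1$ or $2x$, and $m$ divides $b_2$ or $2y$;
\item[(b)] $(r,\ell)=(s,m)$, and there is a sign $\varepsilon$ with $x+tb_1\equiv\varepsilon(y-tb_2)\pmod\ell$ for both $t=\pm\hf$.
\end{itemize}

\begin{theorem}\label{main}
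Assume that $F\ne0$ and $\gcd(i,j,g)=1$. If $\mu\ge3$, then $\HH_M(q^{-w}F(q))=0$ if and only if there are a basis $\ba,\bb$ of $\Lambda_0$ and a point $\bz\in\hf\bb+\Lambda_w$ such that
\begin{itemize}
\item[(R1)] $\bb$ is $\sQ$-orthogonal to $\ba$ and to $\bz-\bo$;
\item[(R2)] $\kappa b_1+\lambda b_2$ is odd;
\item[(R3)] $\bz+n\ba$ is $\bb$-balanced for every $n\in\Z$.
\end{itemize}
For $\mu=1$ and for $\mu=2$, the condition is sufficient but not always necessary.
\end{theorem}

The hypothesis $\gcd(i,j,g)=1$ can be arranged by rescaling $q$. The criterion is a finite check: a lattice has finitely many orthogonal bases, (R1) fixes $\bz$ modulo $\ba$, and only $n$ modulo $\ell m$ matters.

The relations in \cite{CT} hold for all values of two parameters $\mu$ and $k$. We can now determine every relation of that form for two theta powers.

\begin{corollary}\label{unif}
Let $a,b,d,M\ge1$ and $h,u$ be integers with $\gcd(a,b)=1$. Let $F_{\mu,k}$ be \eqref{F} with $(r,s,i,j)=(\mu M,d\mu M,ak,bk+h\mu M)$, and let $\bz(v)$ be the solution $(x,y)$ of
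\[
ax+by=v,\qquad b\Big(\frac x\ell-\frac12\Big)=a\Big(\frac{dy}m-\frac d2+h\Big).
\]
Then
\begin{equation}\label{all}
\HH_M\big(q^{-uk}F_{\mu,k}(q)\big)=0\quad\text{for all $\mu\ge1$ and all $k$ coprime to $M$}
\end{equation}
if and only if $\kappa b+\lambda a$ is odd and $\bz(v)$ is $(b,-a)$-balanced for all $v\equiv u\pmod M$.
\end{corollary}

Theorems 1.2 and 1.3 of \cite{CT} are instances with $d=2$, $\ell\mid2x$ and $m\mid2y$. Theorem 1.4 there consists of instances with $d=2$, $\ell\mid b$ and $m\mid a$. The other ways of being balanced give different families, such as the following.

\begin{corollary}\label{fam}
Let $d=1$ and $h=0$, and let $\kappa b+\lambda a$ be odd. Then \eqref{all} holds in each of these cases:
\begin{itemize}
\item[(i)] $(a,b)=(1,\ell)$, $m$ is odd, $M=\ell m+1$ and $u=\ell(m+1)/2$;
\item[(ii)] $\ell=m$ divides $a+b$ or $a-b$, $\ell\equiv a+b\pmod2$, $M=a^2+b^2$ and $u=(\ell(a+b)+M)/2$.
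\end{itemize}
\end{corollary}

The case $(\ell,m)=(2,3)$ of (i), and the cases $\ell=3$, $(a,b)=(1,2),(1,4)$ of (ii), appear in \cite{ACRV}. Next, Hirschhorn's pair of progressions has no analogue when $\mu\ge3$.

\begin{corollary}\label{prime}
In Theorem \ref{main}, if $\mu\ge3$ and $M$ is prime, then the coefficients of $F$ vanish on at most one residue class modulo $M$.
\end{corollary}

Our last theorem concerns quotients.

\begin{theorem}\label{quot}
Let $\Phi(z;Q)=\prod_t f(\epsilon_tz^{a_t},\epsilon_tQz^{-a_t})^{e_t}$ be a finite product with $\epsilon_t=\pm1$ and integers $a_t\ge1$ and $e_t$. Assume that it is holomorphic in $z\ne0$ for $0<|Q|<1$. Put
\[
D=\sum e_ta_t,\quad N=\sum e_ta_t^2,\quad \epsilon=\prod\epsilon_t^{e_t},\quad \epsilon'=\prod\epsilon_t^{e_ta_t},
\]
and assume that $N>0$. Then $\HH_M\big(q^{-uk}\Phi(q^k;q^{\mu M})\big)=0$ for all $\mu\ge1$ and all $k$ coprime to $M$ in each of these cases:
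\begin{itemize}
\item[(i)] $\epsilon=-\epsilon'$, $M=N$ and $u=(D+N)/2$;
\item[(ii)] $\epsilon=-1$, $D$ is even, $M=N$ and $u=D/2$;
\item[(iii)] $\epsilon=-1$, $\epsilon'=1$, $D$ is even, $M=N/2$ and $u=D/2$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{CT}. It also proves the relation left open in \cite[Section 7]{CT}: for $\ell,m\ge0$, $M=4\ell+6m+8$ and $\gcd(k,M)=1$,
\begin{equation}\label{conj}
\HH_M\bigg(q^{-(2\ell+2m+3)k}\,\frac{f(-q^{2k},-q^{\mu M-2k})^{2\ell+4m+5}}{f\big((-1)^\lambda q^k,(-1)^\lambda q^{\mu M-k}\big)^{4m+4}}\bigg)=0 .
\end{equation}

\section{Outline}

Sufficiency in Theorem \ref{main} is proved in Section \ref{s3}. The argument is the expansion and pairing of Chern and Tang, written as a reflection of $\Lambda_w$.

For necessity we expand $F$ near roots of unity, an idea that entered this subject with \cite{RS}. The dominant terms must cancel. In Section \ref{s4} this places a coset of a lattice on the boundary of a Voronoi tiling, which forces (R1) and (R2). What remains is an identity among $\ell m$ series, which we call layers. A concave function controls their orders, and in Section \ref{s5} we derive (R3) by examining the lowest layers.

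Section \ref{s6} assembles the proofs. Theorem \ref{quot} is independent of the rest. It uses only the classical periodicity and symmetry of the coefficients of a theta function, as in \cite[\S\S2, 5]{EZ}.

Throughout, $\e(x):=\exp(2\pi\sqrt{-1}\,x)$, and a dot denotes the standard scalar product. We write $\ds x$ for the distance from $x$ to $\Z$, and put $\varphi(x):=\ds x(1-\ds x)$. The \emph{order} of a series is its least exponent.

\section{Expanding and pairing theta powers}\label{s3}

\subsection{One theta power}

For $x\in\Z$, let
\[
A_x(p):=\sum_{n_1+\dots+n_\ell=x}p^{n_1^2+\dots+n_\ell^2-x^2/\ell},
\]
where $n_1,\dots,n_\ell\in\Z$. Define $B_y(p)$ likewise with $m$ in place of $\ell$. Negating or shifting all the $n_k$ gives $A_x=A_{-x}=A_{x+\ell}$. For $0\le x\le\ell$, the least exponent occurs exactly when every $n_k$ is $0$ or $1$. Since $\sum n_k^2\equiv x\pmod2$, we get
\begin{equation}\label{A}
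A_x(p)=\binom\ell xp^{\ell\varphi(x/\ell)}\big(1+O(p^2)\big)\qquad(0\le x\le\ell).
\end{equation}
Grouping terms by $n_1+\dots+n_\ell$, we also have, for real $X$,
\begin{equation}\label{pow}
\Big(\sum_{n\in\Z}\zeta^np^{(X+n)^2}\Big)^\ell=\sum_{x\in\Z}\zeta^xA_x(p)\,p^{\ell(X+x/\ell)^2}.
\end{equation}

\subsection{Two theta powers}

By \eqref{pow},
\begin{equation}\label{exp}
F(q)=\sum_{(x,y)\in\Z^2}(-1)^{\kappa x+\lambda y}A_x(q^{r/2})B_y(q^{s/2})\,q^{(\sQ((x,y)-\bo)-\sQ(\bo))/2}.
\end{equation}
Every exponent in the summand indexed by $(x,y)$ is congruent to $ix+jy$ modulo $g$. So the terms of $F$ in the class $w$ modulo $M$ form the sum over $\Lambda_w$.

\begin{lemma}\label{row}
Suppose that $\bb$ satisfies \textup{(R2)}, that $\bz$ is $\bb$-balanced, and that $\bz-\bo$ is $\sQ$-orthogonal to $\bb$. Then the summands of \eqref{exp} indexed by $\bz+(\hf+\Z)\bb$ add up to zero.
\end{lemma}

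\begin{proof}
Compare $\bz+t\bb$ with $\bz-t\bb$. The signs are opposite by (R2), and the last factors agree by orthogonality. The products $A_xB_y$ agree by (a) or (b), since the congruence in (b) extends to all $t\in\hf+\Z$.
\end{proof}

\section{Dual lattices and Voronoi cells}\label{s4}

In this section and the next we assume that $F\ne0$, $\gcd(i,j,g)=1$, $\mu\ge3$ and $\HH_M(q^{-w}F(q))=0$. Fix $\bw\in\Lambda_w$.

\subsection{Expansion at roots of unity}

Put $\bc:=(\kappa,\lambda)/2$ and
\[
L:=\Z^2+\Z\frac{(i,j)}M,\qquad L':=\Z^2+\Z\frac{(i,j)}g,\qquad \|(X,Y)\|^2:=\frac{\ell X^2}r+\frac{mY^2}s .
\]
Then $L$ is dual to $\Lambda_0$, the form $\|\cdot\|^2$ is dual to $\sQ$, and $L'/L$ is cyclic of order $\mu$. For $P=(X,Y)$, let
\[
R(P):=\Big(\sum_{n\in X+\Z}\e(\alpha n)p^{n^2/r}\Big)^\ell\Big(\sum_{n\in Y+\Z}\e(\beta n)p^{n^2/s}\Big)^m .
\]
With $q=\exp(-2\pi t)$, $p=\exp(-\pi/t)$ and $t>0$, Poisson summation gives
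\[
\sum_{n\in\Z}\e(nX)q^{r(n-\alpha)^2/2}=(rt)^{-1/2}\sum_{n\in X+\Z}\e(\alpha n)p^{n^2/r}.
\]
Hence, for $h\in\Z$, the value $F(\e(h/g)q)$ equals $R(\bc+h(i,j)/g)$ times a nonzero factor independent of $h$. Now $\HH_M$ is the average over the substitutions $q\mapsto\e(n/M)q$. Therefore, for every coset $C$ of $L$ in $\bc+L'$,
\begin{equation}\label{dual}
\sum_{P\in C/\Z^2}\e(-\bw\cdot P)R(P)=0 .
\end{equation}
This is an identity of convergent series in a fractional power of $p$, so we may compare coefficients.

\begin{lemma}\label{two}
Each such $C$ has two shortest vectors that are incongruent modulo $\Z^2$.
\end{lemma}

\begin{proof}
By \eqref{dual}, it suffices to show that $R(P)$ has order exactly $\min_{P'\in P+\Z^2}\|P'\|^2$. The lowest terms of the first sum in $R(P)$ can cancel only if $X$ and $\alpha$ lie in $\hf+\Z$. Then $r\mid i$, so $X\equiv\kappa/2\pmod1$ and $\kappa=1$. This gives $F=0$, which is excluded. The second sum is treated in the same way.
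\end{proof}

\subsection{The lattice is rectangular}

\begin{theorem}\label{rect}
The lattice $L$ has an orthogonal basis $\ba^*,\bb^*$, with dual basis $\ba,\bb$ of $\Lambda_0$, such that
\[
\bb\cdot(\bc+L')=\hf+\Z,\quad \ba\cdot L'=\tfrac1\mu\Z,\quad \bb^*\notin\Z^2,\quad (\bo-\bw)\cdot\bb^*\in\hf+\Z .
\]
\end{theorem}

\begin{proof}
The Voronoi cell of a planar lattice is a rectangle if the lattice has an orthogonal basis, and a centrally symmetric hexagon otherwise. Each edge is perpendicular to a lattice vector $\mathbf v$ and has midpoint $\mathbf v/2$. By Lemma \ref{two}, the set $\bc+L'$ misses the interior of the cell of $L$.

Suppose that the cell is a hexagon, and that a closed edge contains two points $P,P'$ of $\bc+L'$. Every parallel line strictly between this edge and the opposite one meets the interior in a segment longer than $\|P-P'\|$. Since $P-P'\in L'$, no such line meets $\bc+L'$. Thus $L'$ projects orthogonally onto $\Z\mathbf v$, and $L=\Z\mathbf v\oplus(L\cap\mathbf v^\perp)$, a contradiction. So each edge contains at most one point of $\bc+L'$. That point is the midpoint, because $P\mapsto\mathbf v-P$ preserves both the edge and $\bc+L'$. It follows that $2L'\subset L$, contrary to $\mu\ge3$.

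So $L$ has an orthogonal basis, and every $P\in\bc+L'$ satisfies $\ba\cdot P\in\hf+\Z$ or $\bb\cdot P\in\hf+\Z$. If neither condition held everywhere, the cyclic group $L'/L$ would be covered by cosets of two proper subgroups with trivial intersection, one coset of each. Both subgroups would have index $2$, giving $\mu=2$. We may therefore assume that $\bb\cdot(\bc+L')=\hf+\Z$. Then $\ba\cdot L'=\frac1\mu\Z$.

Choose $C$ with $\ba\cdot C\ne\hf+\Z$. It has exactly two shortest vectors, $P$ and $P+\bb^*$. Lemma \ref{two} gives $\bb^*\notin\Z^2$, and the lowest term of \eqref{dual} gives $1+\e((\bo-\bw)\cdot\bb^*)=0$.
\end{proof}

Write $\bo-\bw=t_0\bb+\gamma\ba$, so that $t_0\in\hf+\Z$ and $\gamma\in\mathbb Q$. Put $\ba=(a_1,a_2)$ and $\bz=(x_0,y_0):=\bw+t_0\bb$. Then $\bo=\bz+\gamma\ba$, so (R1) holds. Since $\bb\cdot\bc\in\hf+\Z$, so does (R2).

\section{Cancelation of layers}\label{s5}

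It remains to prove (R3). Each statement below about the first factor of $F$ has a counterpart for the second, which we use freely.

\subsection{Layers and their orders}

Let $E:=\|\bb^*\|^2$ and $G:=\|\ba^*\|^2$. Then $\|P\|^2=E(\bb\cdot P)^2+G(\ba\cdot P)^2$, and in particular
\begin{equation}\label{norm}
\ell/r=Eb_1^2+Ga_1^2 .
\end{equation}
Replacing $i$ by $r-i$ preserves $F$ and changes the signs of $\alpha,a_1,b_1,x_0$. So we may assume that the fractional parts $\tau_1$ of $b_1/\ell$ and $\tau_2$ of $b_2/m$ lie in $[0,\hf]$. Set
\[
\nu_1:=\frac{a_1}\ell,\quad \nu_2:=\frac{a_2}m,\quad \omega_1:=(-1)^{\lfloor b_1/\ell\rfloor}\e\Big(\frac{x_0}\ell\Big),\quad \omega_2:=(-1)^{\lfloor b_2/m\rfloor}\e\Big(\frac{y_0}m\Big).
\]
Note that $\omega_1^\ell=(-1)^{\ell\tau_1}$. Put $\omega_k(n):=\omega_k\e(n\nu_k)$. For $(x,y)=\bz+n\ba$ and $t\in\hf+\Z$,
\begin{equation}\label{bal}
\e\Big(\frac{x+tb_1}\ell\Big)=\omega_1(n)\e(t\tau_1),\qquad \e\Big(\frac{y-tb_2}m\Big)=\omega_2(n)\e(-t\tau_2).
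\end{equation}
Condition (a) at this point says that, for each $k$, either $\tau_k=0$ or $\omega_k(n)^2=1$.

Define
\[
S(\tau):=\sum_{n\in\Z}(-1)^np^{E(n+\tau)(n+\tau-1)},\qquad T(\nu):=\sum_{n\in\nu+\Z}\e(\gamma n)p^{Gn^2}.
\]
Then $S(-\tau)=S(\tau+1)=-S(\tau)$, and for $0<\tau\le\hf$,
\begin{equation}\label{S}
S(\tau)=p^{-E\varphi(\tau)}\big(1-p^{2E\tau}-p^{2E(1-\tau)}+O(p^{2E})\big).
\end{equation}

From now on $A_x$ and $B_y$ stand for $A_x(p^{1/r})$ and $B_y(p^{1/s})$, and $\bu:=(x/\ell,y/m)$. By \eqref{pow},
\[
R(P)=\sum_{x,y\in\Z}A_xB_y\,\e(\bo\cdot(P+\bu))\,p^{\|P+\bu\|^2}.
\]
Moreover, $\bo\cdot(P+\bu)-\bw\cdot P=t_0\,\bb\cdot P+\bz\cdot\bu+\gamma\,\ba\cdot(P+\bu)$. Hence \eqref{dual}, for the coset with $\ba\cdot C=\nu+\Z$, becomes
\begin{equation}\label{W}
\sum_{x\bmod\ell}\ \sum_{y\bmod m}W_{x,y}=0,
\end{equation}
where the \emph{layer} $(x,y)$ is
\[
W_{x,y}:=A_xB_y\,\omega_1^x\omega_2^y\,S(x\tau_1+y\tau_2)\,T(\nu+x\nu_1+y\nu_2).
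\]
Choose $\nu^*\in\{0,\hf\}$ with $\nu^*\equiv\ba\cdot\bc\pmod1$. Then \eqref{W} holds for $\nu=\nu^*$ and for $\nu=\nu^*+1/\mu$. \emph{Unless stated otherwise we take $\nu=\nu^*+1/\mu$}, so that $2\nu\notin\Z$.

For real $x$ and $y$, put
\[
U(x,y):=\frac\ell r\varphi\Big(\frac x\ell\Big)+\frac ms\varphi\Big(\frac ym\Big)-E\varphi(\bb\cdot\bu),\qquad V(x,y):=U(x,y)+G\ds{\nu+\ba\cdot\bu}^2 .
\]
By \eqref{A} and \eqref{S}, the series $A_xB_yS(x\tau_1+y\tau_2)$ has order at least $U(x,y)$, and $W_{x,y}$ has order at least $V(x,y)$. Since $\varphi$ is even and subadditive,
\begin{equation}\label{sub}
U(\ell-x,0)=U(x,0),\qquad U(x,y)\ge U(x,0)+U(0,y).
\end{equation}

\begin{lemma}\label{conc}
Fix any real $\nu$ and $y$. On $0\le x\le\ell$, the function $V$ is concave and piecewise linear. It has a corner wherever $\bb\cdot\bu$ crosses $\Z$ or $\nu+\ba\cdot\bu$ crosses $\hf+\Z$, and it satisfies $V(x,y)\ge V(0,y)$. If $a_1\ne0$, then $U$ is strictly concave there.
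\end{lemma}

\begin{proof}
Between crossings, \eqref{norm} shows that the second derivatives of $V$ and $U$ are $0$ and $-2Ga_1^2/\ell^2$. At a crossing of either kind, the derivative of the relevant term jumps down. Finally, $V(0,y)=V(\ell,y)$.
\end{proof}

\begin{lemma}\label{dom}
Let $1\le k\le\ell/2$ be an integer with $k\tau_1\notin\Z$, and suppose that $k=1$ or $a_1\ne0$. For integers $k\le x\le\ell-k$ and $0\le y<m$, we have
\[
V(x,y)>\min\{V(k,0),V(-k,0)\}
\]
unless $(x,y)$ is $(k,0)$ or $(\ell-k,0)$.
\end{lemma}

\begin{proof}
Concavity gives $V(x,y)\ge V(x,0)\ge\min V(\pm k,0)$. Suppose that equality holds throughout.

If $k<x<\ell-k$, then $V(\cdot,0)$ is constant on $[k,\ell-k]$. Hence $\ds{\nu+k\nu_1}=\ds{\nu-k\nu_1}$, and so $2k\nu_1\in\Z$. Along the interval, $\nu+x\nu_1$ starts outside $\hf\Z$ and changes by the integer $(\ell-2k)\nu_1$. There is no corner, so $a_1=0$. Then $k=1$, $\ell\ge4$, and $b_2=0$ by (R1). By (R2) and $\bb^*\notin\Z^2$, we have $|b_1|\ge3$. So $xb_1/\ell$ changes by more than $1$, which produces a corner after all.

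If $x\in\{k,\ell-k\}$ and $y>0$, then $V(x,\cdot)$ is constant on $[0,m]$. Along this interval $\bb\cdot\bu$ starts outside $\Z$ and changes by $b_2$. Also $\nu+\ba\cdot\bu$ changes by $a_2$, and it starts outside $\hf+\Z$ because $\min\ds{\nu\pm k\nu_1}<\hf$. As $(a_2,b_2)\ne(0,0)$, there is again a corner.
\end{proof}

Put $U_1:=U(1,0)$ and $U_2:=U(0,1)$.

\begin{lemma}\label{num}
If $\tau_1a_1\ne0$, then
\begin{itemize}
\item[(i)] $Ga_1^2\varphi(1/\ell)+E\tau_1(\ell\tau_1-1)\le U_1<1/r$, with equality on the left if $|b_1|=1$;
\item[(ii)] $U(2,0)=\big(2(\ell-2)U_1+2E\tau_1(\ell\tau_1-1)\big)/(\ell-1)<2U_1$;
\item[(iii)] $U(3,0)\ge2U_1$ if $\ell\ge7$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{norm} and $|b_1|\ge\ell\tau_1\ge1$. Part (ii) follows from (i) and the formula $\varphi(2x)=2\varphi(x)-2x^2$ on $[0,\hf]$. For (iii), we have
\[
U(3,0)-2U_1=(1-7/\ell)/r-E\big(\varphi(3\tau_1)-2\varphi(\tau_1)\big).
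\]
The last bracket is negative if $\tau_1>\frac13$. Otherwise it equals $\tau_1(1-7\tau_1)\le\tau_1(1-7/\ell)$, and $E\tau_1<1/r$ by \eqref{norm}.
\end{proof}

We also need a well-known fact about roots of unity.

\begin{lemma}\label{sine}
Let $\zeta,\zeta'\ne1$ be roots of unity. If $|1-\zeta|$ and $|1-\zeta'|$ have a rational ratio, then they are equal, or they are $1$ and $2$ in some order.
\end{lemma}

\begin{proof}
The number $|1-\zeta|$ is $1-\zeta$ times a root of unity. If $\zeta\ne-1$, its valuation at any place above a prime lies in $[0,1)$, where the prime has valuation $1$. So the ratio is $1$ unless one of the roots is $-1$. In that case both numbers are rational algebraic integers in $(0,2]$.
\end{proof}

\subsection{The first cancelation}

For a root of unity $\omega$, let
\[
\Xi(\omega,\xi):=\omega T(\nu+\xi)-\omega^{-1}T(\nu-\xi).
\]
Since $2\nu\notin\Z$, this vanishes exactly when $2\xi\in\Z$ and $\omega^2=1$. Otherwise its order is $G\min\ds{\nu\pm\xi}^2$. Its leading coefficient then has modulus $1$ if $2\xi\notin\Z$, and $|1-\omega^2|$ if $2\xi\in\Z$. We have
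\begin{equation}\label{pair}
W_{x,y}+W_{-x,-y}=A_xB_y\,S(x\tau_1+y\tau_2)\,\Xi(\omega_1^x\omega_2^y,x\nu_1+y\nu_2).
\end{equation}

Write $\Xi_k:=\Xi(\omega_k,\nu_k)$, and call factor $k$ \emph{inert} if $\tau_k=0$ or $\Xi_k=0$. If both factors are inert, then (a) holds at every $\bz+n\ba$, and (R3) follows. We assume from now on that this is not the case.

If factor $1$ is not inert, let $D_1$ be the sum of the distinct layers $(\pm1,0)$. It has order $\min V(\pm1,0)$. Its leading coefficient is $\ell'$ times that of $\Xi_1$, where $\ell':=\ell$ for $\ell\ge3$ and $\ell':=1$ for $\ell=2$. Define $D_2$ and $m'$ likewise.

If factor $2$ were inert, the layers $(0,y)$ would sum to zero by \eqref{pair}. By Lemma \ref{dom}, the leading term of $D_1$ would then survive in \eqref{W}. So neither factor is inert, and the same lemma shows that
\begin{equation}\label{lead}
\text{the leading terms of $D_1$ and $D_2$ cancel.}
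\end{equation}
Now $b_1b_2\ne0$, so (R1) gives $a_1a_2b_1b_2<0$. As $\Lambda_0$ has index $M$,
\begin{equation}\label{M}
M=|a_1b_2|+|a_2b_1| .
\end{equation}

\begin{theorem}\label{first}
We have $\nu_2\equiv\pm\nu_1\pmod1$ and $U_1=U_2$.
\end{theorem}

\begin{proof}
Let $\delta_k:=\ds{\nu^*+\nu_k}$. Comparing orders in \eqref{lead} gives
\[
U_1+G(1/\mu-\delta_1)^2=U_2+G(1/\mu-\delta_2)^2 .
\]
It suffices to show that $\delta_1=\delta_2$. Suppose, by symmetry, that $\delta_1<\delta_2$. Then
\begin{equation}\label{ineq}
U_1+G\delta_1^2<U_2+G\delta_2^2,\qquad |U_1-U_2|<G\min\{\tfrac14,\delta_2-\delta_1\}.
\end{equation}
If $0<\delta_1<\delta_2<\hf$, then comparing moduli in \eqref{lead} gives $\ell=m$.

\smallskip
\emph{Step 1: we cannot have $\ell\ge3$, $\nu^*=\hf$ and $|a_1|=|b_1|=1$ together.} These would give $\delta_1=\hf-1/\ell>0$ and $\ds{a_2/m}<1/\ell$. If $\delta_2<\hf$, this contradicts $\ell=m$. If $\delta_2=\hf$, then $m\mid a_2$. Lemma \ref{num}(i) then gives $U_1\le G/4$ and $U_2\ge G$, contrary to \eqref{ineq}.

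\smallskip
\emph{Step 2: the identity at $\nu^*$.} In this step only, take $\nu=\nu^*$. By Lemma \ref{conc} and \eqref{ineq}, every layer with $m\nmid y$ has $V(x,y)\ge V(0,\pm1)>V(\pm1,0)$.

We claim that $V(x,0)>V(1,0)$ for integers $1<x<\ell-1$. Otherwise $\ell\ge4$ and $V(\cdot,0)$ has no corner in $(1,\ell-1)$, so $|a_1|,|b_1|\le\ell/(\ell-2)\le2$. There is no corner at $\ell/2$, so $|b_1|=1$ and $\nu^*+a_1/2\in\Z$. If $|a_1|=2$, then $\ell=4$, $\nu^*=0$ and $\delta_1=\hf$, which is impossible. The case $|a_1|=1$ is excluded by Step 1. This proves the claim.

Choose signs $\eta_k$ with $\nu^*+\eta_k\nu_k\equiv-\delta_k\pmod1$, and put $\zeta_k:=\omega_k^{\eta_k}\e(-\gamma\delta_k)$. By \eqref{W} and the claim, the coefficient of $p^{G\delta_1^2}$ in $\Xi_1$ vanishes at $\nu=\nu^*$. That is, $\zeta_1^2=1$. As factor $1$ is not inert, it follows that $\delta_1>0$. Hence $\ell\ge3$.

\smallskip
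\emph{Step 3: $g$ is too small.} From $\ell\alpha=x_0+\gamma a_1$ and its counterpart, we get
\begin{equation}\label{ab}
\e(2\alpha)=\zeta_1^{2\eta_1}\e(n_1\gamma),\qquad \e(2\beta)=\zeta_2^{2\eta_2}\e(n_2\gamma),
\end{equation}
where $n_k:=2(\nu_k+\eta_k\delta_k)$ is an integer congruent to $2\nu^*$ modulo $2$. Since $\gcd(i,j,g)=1$, any even integer $n$ with $n\alpha,n\beta\in\Z$ is a multiple of $g$.

Suppose first that $\delta_2<\hf$. Then $\ell=m$, and \eqref{lead} gives $\zeta_2=\pm\zeta_1=\pm1$. Since $\omega_k^{2\ell}=1$, we have $\e(2\ell\delta_k\gamma)=1$. So the positive integer $K:=\ell(\delta_2-\delta_1)$ satisfies $\e(2K\gamma)=1$, and \eqref{ab} yields $g\mid4K$.

On the other hand, $K=\ell\,|\ds{\nu_1}-\ds{\nu_2}|\le|a_k|-|a_{k'}|$ for a suitable ordering $k,k'$ of $1,2$. If $|b_{k'}|=1$, Lemma \ref{num}(i) gives
\[
U_k-U_{k'}\ge G(a_k^2-a_{k'}^2)\varphi(1/\ell)\ge3GK\varphi(1/\ell)>GK/\ell,
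\]
contrary to \eqref{ineq}. So $|b_{k'}|\ge2$. By \eqref{M}, $g\ge3M>6K$, a contradiction.

Suppose now that $\delta_2=\hf$. Then \eqref{lead} reads $\zeta_2-\zeta_2^{-1}\e(-\gamma)=\pm\ell/m'$. Two numbers of modulus $1$ with a nonzero real sum are conjugate, so $\e(\gamma)=-1$. The sum is a rational algebraic integer, hence $\pm1$ or $\pm2$. Thus $\zeta_2^6=1$ and $m\ge3$. By \eqref{ab}, $\e(6\alpha)=\e(6\beta)=(-1)^{2\nu^*}$.

If $\nu^*=0$, then $g\mid6$ and $M\le2$. But $|a_2|\ge m/2>1$, contrary to \eqref{M}. If $\nu^*=\hf$, then $g\mid12$, $M\le4$ and $|a_2|\ge m\ge3$. So \eqref{M} forces $|a_1|=|b_1|=1$, contrary to Step 1.
\end{proof}

\subsection{The second cancelation}

We compare the coefficients in \eqref{lead} once more. If $2\nu_1\notin\Z$, then $\ell=m$, and with $\nu_k$ read modulo $1$,
\begin{equation}\label{alt}
(\omega_2,\nu_2)=(\omega_1^{-1},-\nu_1)\qquad\text{or}\qquad(\omega_2,\nu_2)=(-\omega_1,\nu_1).
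\end{equation}
If $2\nu_1\in\Z$, then $\ell'\operatorname{Im}\omega_1=-m'\operatorname{Im}\omega_2\ne0$. By Lemma \ref{sine}, either $\ell=m$ and \eqref{alt} holds again, or, after possibly exchanging the factors,
\begin{equation}\label{exc}
\ell'=2m',\qquad |1-\omega_1^2|=1,\qquad \omega_2^2=-1 .
\end{equation}
By Lemma \ref{num}(i), the error terms in \eqref{A} have relative order greater than $2U_1$, for both $A_x$ and $B_y$. We use this several times below.

\begin{lemma}
Case \eqref{exc} does not occur.
\end{lemma}

\begin{proof}
As $\ell'\ne2$, we would have $\ell=2m$. From $\omega_1^{2\ell}=\omega_2^{2m}=1$ we get $6\mid m$. Let $H_0$ and $H_1$ be the sums of
\[
A_xB_y\operatorname{Im}(\omega_1^x\omega_2^y)\,S(x\tau_1+y\tau_2)
\]
over the layers with $x+y$ even and odd, respectively. Then \eqref{W} says that $H_0T(\nu)+H_1T(\nu+\nu_1)=0$.

We first show that $H_0=H_1=0$. Both $\omega_k$ are odd powers of $\e(1/12)$, so the coefficients of $H_0$ lie in $\sqrt3\,\mathbb Q$ and those of $H_1$ lie in $\mathbb Q$. This suffices if $\nu_1\in\Z$. Otherwise we use both values of $\nu$. The determinant of the two equations is $\pm\big(T(0)T(\hf+\frac1\mu)-T(\hf)T(\frac1\mu)\big)$. It has order $G(\hf-\frac1\mu)^2$ and so is nonzero.

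In $H_0$ the terms $(0,y)$ vanish. If $\tau_1<\hf$, the terms $(\pm2,0)$ are equal and have order $U(2,0)$. All others have larger order, by strict concavity, \eqref{sub} and Lemma \ref{num}(ii). Hence $\tau_1=\hf$, and Lemma \ref{num}(i) gives $U_1\ge5E/2$.

In $H_1$ the terms $(\pm1,0)$ and $(0,\pm1)$ add up to a nonzero multiple of
\begin{equation}\label{h1}
A_1B_0S(\hf)-2A_0B_1S(\tau_2).
\end{equation}
By Lemma \ref{num}(ii), concavity and \eqref{sub}, all other terms have order at least $\frac85U_1>U_1+E$. If $\tau_2<\hf$, then \eqref{h1} has order $U_1+2E\tau_2<U_1+E$ by \eqref{S}, which is impossible.

So $\tau_2=\hf$, and we may divide $H_1$ by $S(\hf)$. Let $\rho$ be the common order of $A_1$ and $B_1$. The terms $(0,\pm3)$ are now equal and have order $\rho(3-\frac6{m-1})$. What is left of \eqref{h1} has order above $3\rho$. The remaining terms $(x,0)$ have order at least $\rho(3-\frac6{\ell-1})$, and the remaining terms $(0,y)$ have larger order than $(0,3)$. Terms with both indices nonzero have order at least $\rho(3-\frac2{m-1})$. Hence $H_1\ne0$, a contradiction.
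\end{proof}

\begin{theorem}\label{second}
Condition \textup{(R3)} holds.
\end{theorem}

\begin{proof}
We now have $\ell=m$ and \eqref{alt}, so $\Xi_2=-\Xi_1$. By symmetry, assume that $\tau_1\le\tau_2$. Put $\Xi^{(n)}:=\Xi(\omega_1^n,n\nu_1)$. The last factor in \eqref{pair} is $\Xi^{(x-y)}$ or $(-1)^y\Xi^{(x+y)}$, according to the alternative in \eqref{alt}.

We begin with an observation.
\begin{itemize}
\item[$(*)$] Suppose that $\ell\ge4$, $\tau_1<\hf$ and $\Xi^{(2)}\ne0$. Remove the layers $(\pm1,0)$, $(0,\pm1)$ and $(\pm2,0)$, and also $(0,\pm2)$ if $\tau_1=\tau_2$. Then the sum of the remaining layers has larger order than the sum of the layers $(\pm2,0)$.
\end{itemize}
For $x\not\equiv0,\pm1$, this is Lemma \ref{dom} with $k=2$. For $y\not\equiv0,\pm1$, it follows from the same lemma if $\tau_1=\tau_2$. If $\tau_1<\tau_2$, it follows from concavity, since $U(0,2)>U(2,0)$ by Lemma \ref{num}(ii). The pairs formed by $(\pm1,\pm1)$ involve $\Xi^{(0)}=0$ or $\Xi^{(2)}$, and have $U\ge2U_1>U(2,0)$. Finally, $W_{0,0}=0$. This proves $(*)$.

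\smallskip
\emph{Case 1: $\tau_1=\tau_2$.} Since $U_1=U_2$, we have $r=s$. By \eqref{bal}, the first alternative in \eqref{alt} gives (b) with $\varepsilon=-1$ for all $n$. If $\tau_1=\hf$, the second gives (b) with $\varepsilon=1$.

There remains the second alternative with $\tau_1<\hf$. As $\omega_1^\ell=\omega_2^\ell$, the integer $\ell$ is even, so $\ell\ge4$. Here $D_1+D_2=0$ and $W_{0,\pm2}=W_{\pm2,0}$. So $(*)$ forces $\Xi^{(2)}=0$. Then $\omega_1(n)^4=1$ and $\omega_2(n)=-\omega_1(n)$ for all $n$. If $\omega_1(n)^2=1$, then (a) holds at $\bz+n\ba$. Otherwise $\omega_1(n)\omega_2(n)=1$, and (b) holds there.

\smallskip
\emph{Case 2: $\tau_1<\tau_2$.} We show that this is impossible. Here $\ell\ge4$, and Lemma \ref{num}(i) gives $U_1=U_2>E\tau_2(\ell\tau_2-1)\ge2E\tau_1$. By \eqref{A} and \eqref{S},
\begin{equation}\label{dd}
\frac{D_1+D_2}{\Xi_1}=A_1B_0S(\tau_1)-A_0B_1S(\tau_2)=-\ell p^{U_1+2E\tau_1}+\text{higher terms}.
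\end{equation}

Suppose that $\Xi^{(2)}\ne0$. By $(*)$, the leading term of $D_1+D_2$ must cancel that of the layers $(\pm2,0)$. Taking moduli gives $\ell c=\binom\ell2c'$. Here $c$ is $1$ or $|1-\omega_1^2|$, and $c'$ is $1$ or $|1-\omega_1^4|$. Since $1=|1-\e(1/6)|$, Lemma \ref{sine} forces $\ell=5$ and $c=2$. Then $\omega_1^2=-1$, contrary to $\omega_1^{2\ell}=1$.

Suppose that $\Xi^{(2)}=0$, so that $4\nu_1\in\Z$ and $\omega_1^4=1$. Then $\ell$ is even, for otherwise factor $1$ would be inert. We have $\Xi^{(n)}=0$ for even $n$, and $\Xi^{(n)}=\pm\Xi_1$ for odd $n$. Pair the layers by \eqref{pair}, divide \eqref{W} by $\Xi_1$, and consider exponents below $2U_1$. By \eqref{sub}, concavity and Lemma \ref{num}(iii), the only possible contributions besides \eqref{dd} come from $(3,0)$ and $(0,3)$ when $\ell=6$. Their coefficients in this range are integer multiples of $\hf\binom63=10$. In every case the term $-\ell p^{U_1+2E\tau_1}$ survives, a contradiction.
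\end{proof}

\section{Coefficient-vanishing results}\label{s6}

\subsection{Theorem \ref{main}}

If (R1)--(R3) hold, then $\Lambda_w$ is the disjoint union of the sets $\bz+n\ba+(\hf+\Z)\bb$. Lemma \ref{row} gives the vanishing, for any $\mu\ge1$. Necessity for $\mu\ge3$ was proved in Sections \ref{s4} and \ref{s5}. Two examples complete the proof.

For $\mu=2$, take $M=3$ and
\[
F=f(-q,-q^5)^3f(-q^2,-q^4)^3=(q;q)_\infty^3\,\frac{(q^6;q^6)_\infty^6}{(q^3;q^3)_\infty^3}.
\]
Jacobi's identity $(q;q)_\infty^3=\sum_{n\ge0}(-1)^n(2n+1)q^{n(n+1)/2}$ shows that the coefficients vanish on $3n+2$. Here $\sQ$ is proportional to $x^2+y^2$. The squared Euclidean lengths of an orthogonal basis of $\Lambda_0$ would have product $9$. But $\Lambda_0$ has no vector of squared length $1$ or $3$.

For $\mu=1$, take $M=2$ and $F=f(-q,-q)^2f(q,q^3)^4=(q^2;q^2)_\infty^6$, whose odd coefficients vanish. Every orthogonal basis of $\Lambda_0$ has $|a_2|=|b_2|=1$. As $m=4$ and $\ell\ne m$, the points $\bz$ and $\bz+\ba$ cannot both be balanced. \qed

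\subsection{Corollaries \ref{unif}--\ref{prime}}

In Corollary \ref{unif}, the second equation for $\bz(v)$ says that $\bz(v)-\bo$ is $\sQ$-orthogonal to $(b,-a)$. The set $\Lambda_{uk}$ consists of the integer points on the lines $ax+by=v$ with $v\equiv u\pmod M$. So Lemma \ref{row} gives sufficiency.

For necessity, take $k=1$ and $\mu\ge3$, and let $\ba,\bb,\bz$ be as in Section \ref{s4}. Neither $\Lambda_0$ nor $\sQ/\mu$ depends on $\mu$, so $\bb$ lies in a fixed finite set. Since $\bb\cdot L'\subset\Z$, we have $\mu M\mid ab_1+bb_2$. For large $\mu$ this forces $ab_1+bb_2=0$. As $\bb$ is primitive in $\Lambda_0$, we get $\bb=\pm(b,-a)$. The points $\bz+n\ba$ are then exactly the points $\bz(v)$ with $v\equiv u\pmod M$, and (R2) and (R3) give the claim.

In Corollary \ref{fam}(i), we have $\bz(v)=(\ell/2+\xi,m/2+m\xi)$ with $\xi\in\Z$, which satisfies (a). In (ii), we have $\bz(v)=(\ell/2+a\xi,\ell/2+b\xi)$ with $\xi\in\hf+\Z$. This lies in $\hf(b,-a)+\Z^2$ by the parity assumption. Choose $\varepsilon$ with $\ell\mid a-\varepsilon b$. Then (b) holds, because
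\[
x+tb-\varepsilon(y+ta)=(1-\varepsilon)\ell/2+(a-\varepsilon b)(\xi-\varepsilon t)\equiv0\pmod\ell .
\]

For Corollary \ref{prime}, the vector $\pm\bb^*$ in Theorem \ref{rect} is determined by $L$, $L'$ and the norm, so it does not depend on $w$. If $\bw$ and $\bw'$ belong to two vanishing classes, then $(\bw-\bw')\cdot\bb^*\in\Z$. As $M$ is prime, $\bb^*$ generates $L/\Z^2$. Hence $\bw-\bw'\in\Lambda_0$. \qed

\subsection{Theorem \ref{quot}}

The function $J(z):=f(z,Q/z)=\sum_nQ^{n(n-1)/2}z^n$ satisfies $J(1/z)=z^{-1}J(z)$ and $J(Q^az)=Q^{-a(a-1)/2}z^{-a}J(z)$. Therefore
\[
\Phi(1/z)=\epsilon z^{-D}\Phi(z),\qquad \Phi(Qz)=\epsilon'Q^{-(N-D)/2}z^{-N}\Phi(z).
\]
For the Laurent expansion $\Phi=\sum_nc_n(Q)z^n$, these say
\[
c_{D-n}=\epsilon c_n,\qquad c_{n+N}=\epsilon'Q^{n+(N-D)/2}c_n .
\]
Note that $N\equiv D\pmod2$. At $n=(D-N)/2$ the left-hand sides agree, so $c_n=0$ if $\epsilon=-\epsilon'$. If $\epsilon=-1$ and $D$ is even, then $c_{D/2}=0$. The second relation spreads each zero over its class modulo $N$. In all three cases, $c_n=0$ for $n\equiv u\pmod M$. Setting $z=q^k$ and $Q=q^{\mu M}$ proves the theorem. \qed

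The zeros of $J$ are simple and lie at $-Q^{\Z}$, so $J(-z^2)/J(\pm z)$ is holomorphic for $z\ne0$. Parts (i) and (ii) of \cite[Theorem 1.1]{CT} thus fall under case (i), and part (iii) falls under case (iii). For \eqref{conj}, we have $\epsilon=-1$, $\epsilon'=1$, $D=4\ell+4m+6$ and $N=8\ell+12m+16$, so case (iii) applies.

\section{Conclusion}

When $\mu\ge3$, every vanishing progression modulo $M$ of a product of two theta powers comes from one reflection of a planar lattice coset. No restriction on the size or factorization of $M$, $\ell$ or $m$ is needed.

Two questions are not settled here. The first is to list all exceptions for $\mu\le2$, where the examples in Section \ref{s6} show that product identities create further vanishing. The second is a converse for quotients, since Theorem \ref{quot} gives only sufficient conditions. With a negative exponent the form $\|\cdot\|^2$ is indefinite, and the argument of Section \ref{s4} does not apply.

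\end{document}
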